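\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HMR}{\mathit{HMR}}
\newcommand{\HMRhat}{\widehat{\mathit{HMR}}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\e}{\mathbf e}
\newcommand{\spinc}{spin\textsuperscript{c}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\osc}{osc}

\title{Real Monopole Floer Homology, Intersection Numbers and Mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
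\begin{abstract}
We compute the next-to-top real monopole Floer homology of a real mapping torus as a geometric intersection number of curves on the fibre, and deduce that real monopole Floer homology distinguishes Conway mutant knots.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{real monopole Floer homologies} $\HMR^\circ(K)$ of a link $K\subset S^3$ were introduced by Li \cite{Li1}, who also gave them an absolute $\Q$-grading and an unoriented skein exact triangle \cite{Li2}.
They are built from those Seiberg-Witten configurations on the double branched cover which are fixed by an anti-linear lift of the covering involution.

Two older invariants lie close by.
One is the ordinary monopole Floer homology of the cover.
The other is Khovanov homology over $\F$, from which there is a spectral sequence to a version of $\HMR$ \cite{Li3}.
Neither of them sees \emph{Conway mutation}, the operation of cutting out a two-string tangle and regluing it after a half turn.
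Indeed, mutants have the same double branched cover \cite{Viro} and the same Khovanov homology over $\F$ \cite{Bloom,Wehrli}.
Our main result is that the real theory does see it.

\begin{thm}\label{thm:mutation}
For every $N\ge2$ there are $N$ knots in $S^3$, related to one another by sequences of Conway mutations, whose groups $\HMRhat_*$ are pairwise non-isomorphic as $\Q$-graded vector spaces.
For $N=2$ a single mutation suffices.
\end{thm}

The theorem rests on a general computation for fibred $3$-manifolds.
Let $\Sigma$ be a closed connected oriented surface of genus $g$.
Let $\rho_0,\rho_1$ be orientation-reversing involutions of $\Sigma$, with nonempty fixed multicurves $C_0,C_1$, and put $\varphi=\rho_1\rho_0$.
The \emph{real mapping torus} of $(\rho_0,\rho_1)$ is
\begin{equation}\label{eq:torus}
Y=\frac{\R\times\Sigma}{(t,x)\sim(t+1,\varphi(x))},\qquad \iota(t,x)=(-t,\rho_0(x)).
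\end{equation}
The fixed set of $\iota$ is the link $(\{0\}\times C_0)\cup(\{\frac12\}\times C_1)$.
For $j\neq0$, write $\HMR(Y,\iota\,|\,j)$ for the sum of the groups $\HMRhat$ over the real \spinc{} structures with $\langle c_1,[\Sigma]\rangle=2j$.

\begin{thm}\label{thm:formula}
Suppose that $g\ge3$, that $b_1(Y)=1$, and that no component of $C_0$ is isotopic to a component of $C_1$. Then
\[
\dim \HMR(Y,\iota\,|\,j)=
\begin{cases}
0,& |j|\ge g,\\
1,& |j|=g-1,\\
i(C_0,C_1),& |j|=g-2,
\end{cases}
\]
where $i(C_0,C_1)$ is the geometric intersection number.
\end{thm}

Earlier computations in real Seiberg-Witten Floer theory concern covers with positive scalar curvature, Seifert fibred or plumbed covers \cite{Li1,KPT,Jo}, and satellites \cite{MPT}.
Theorem~\ref{thm:formula} applies to hyperbolic manifolds as well.
For the Heegaard Floer counterpart of the theory \cite{GM}, there are bordered methods \cite{LO}.
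It is known that $\HMR$ depends on the involution, since it separates $T(3,7)$ from the pretzel knot $P(-2,3,7)$ \cite{Li3}.
Those knots are not mutants, and their Khovanov homologies already differ.
We know of no earlier example of mutant knots separated by a real Floer homology.

In the ordinary theory, the next-to-top group of a mapping torus is the fixed point Floer homology of the monodromy, by Lee and Taubes \cite{LT}.
That group was computed by Gautschi \cite{Gautschi} and Cotton-Clay \cite{CC}.
Theorem~\ref{thm:formula} is a real version of these results, and its analytic input is taken from \cite{LT}.
The relation between Floer homology of curves and intersection numbers is familiar from \cite{KS}, and real fibrations of this kind appear in \cite{OzSa}.
Our key observation is that no gluing theorem for real trajectories is needed.
Once $C_0$ and $C_1$ are in minimal position, the real monopoles are the points of $C_0\cap C_1$, and compactness alone rules out trajectories between them.

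The mutants come from equivariant connected sums of trefoils, taken in different orders.
The order is known to matter for such sums \cite{DiPrisa}.
Our examples were suggested by the asymmetric term in Zemke's connected sum formula \cite{Zemke}, together with \cite{DMS}.
Theorem~\ref{thm:formula} separates the resulting two-component links.
The skein exact triangle then carries the difference over to knots.

\begin{rem}
Theorem~\ref{thm:mutation} is about the graded groups.
We do not decide whether mutation can change the total dimension of the reduced homology, or the real Fr\o yshov invariants.
For comparison, mutation changes bigraded knot Floer homology \cite{OS} but not its total dimension \cite{Zibrowius}.
\end{rem}

\subsection{Organization of sections}
Section~\ref{sec:HMR} collects the properties of $\HMR$ that we use and treats non-exact perturbations.
Section~\ref{sec:top} contains the topology of real mapping tori and the construction of the mutant links.
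We prove Theorem~\ref{thm:formula} in Section~\ref{sec:formula} and Theorem~\ref{thm:mutation} in Section~\ref{sec:mutation}.
Section~\ref{sec:examples} gives examples.

\section{Real Monopole Floer Homology}\label{sec:HMR}
Coefficients are in $\F$ throughout.

\subsection{Formal properties}
If $H^1(Y;\Z)$ has no nonzero $\iota$-invariant class, a \spinc{} structure on $Y$ has at most one compatible real structure, up to equivalence.
On double branched covers of $S^3$ and of $[0,1]\times S^3$ it has exactly one \cite[Section~3.1]{Li1}.
These cases cover all our manifolds, so we omit the real structure from the notation.
We also denote a link cobordism by its double branched cover.
The following facts are from \cite{Li1} and \cite{Li2}.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item Conjugate \spinc{} structures have isomorphic Floer groups.
If $c_1(\s)$ is not torsion, there are no reducibles, and $\HMRhat(Y,\iota;\s)$ is finite-dimensional.

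\item For a knot $K$, the completed group $\HMRhat_\bullet(K;\s)$ is the sum of a tower $\F[[\upsilon]]$ and a finite-dimensional torsion module, where $\deg\upsilon=-1$.
Its quotient by torsion embeds in $\overline{\HMR}_\bullet(K;\s)\cong\F[\upsilon^{-1},\upsilon]]$.
By \cite[Definition~3.1]{Li2}, all its absolute gradings are congruent to
\[
\gamma(\s)=\tfrac18\big(c_1(\ft)^2-\sigma(X)\big)\in\Q/\Z,
\]
where $(X,\ft)$ bounds the cover with its \spinc{} structure $\s$.
By the index theorem, any such $(X,\ft)$ gives the same class. So $\gamma$ does not depend on the involution.

\item A cobordism $W$ with a \spinc{} structure $\ft$ induces a map $\HMRhat(W,\ft)$ commuting with $U=\upsilon^2$.
When two cobordisms are composed along a knot, the composition law holds in each \spinc{} structure separately.
Suppose $W$ is the cover of a connected cobordism between knots and is negative definite.
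Then the map has degree
\[
\deg\ft=\tfrac18\big(c_1(\ft)^2+b_2(W)\big),
\]
and on $\overline{\HMR}_\bullet$ it is multiplication by a power of $\upsilon$ \cite[proof of Proposition~3.3]{Li2}.

\item The three saddle cobordisms of an unoriented skein triple induce an exact triangle on $\HMRhat_\bullet$, each map being summed over \spinc{} structures \cite[Theorem~1.1]{Li2}.
The composite of two consecutive saddles is the connected sum of the reversed third saddle with a standard $\mathbb{RP}^2$, whose cover is $\CPbar$ \cite[Section~5.2]{Li2}.
\end{enumerate}

We need the simplest case of the blow-up formula.
Let $\ft_{\pm1}$ be the \spinc{} structures on $\CPbar$ whose first Chern classes are generators.

\begin{lem}\label{lem:blowup}
$\HMRhat(W\#\CPbar,\ft\#\ft_{\pm1})=\HMRhat(W,\ft)$.
\end{lem}
\begin{proof}
Stretch the neck of the connected sum, and let $\mathfrak a_i$, $i\in\Z$, be the critical points on the round $S^3$.
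The real moduli spaces on the punctured $\CPbar$, with a metric of positive scalar curvature, are described in \cite[proof of Proposition~5.2]{Li2}.
For $\ft_{\pm1}$, the space asymptotic to $\mathfrak a_i$ is empty if $i\ge0$.
It has dimension $-i-1$ if $i<0$, and it is a single point if $i=-1$.
The same holds for the $4$-ball.
Hence both maps are chain homotopic to the map of the punctured $W$ with $\mathfrak a_{-1}$ inserted at the puncture, as in \cite[proof of Lemma~5.9]{Li2}.
\end{proof}

\subsection{Non-exact perturbations}
Suppose that $b_1(Y)=1$, that $\iota^*=-1$ on $H^1(Y;\R)$, and that $\s$ is a non-torsion real \spinc{} structure.
Let $\omega$ be a closed $2$-form with $\iota^*\omega=-\omega$.
Let $\mathcal L_\omega$ be the Chern-Simons-Dirac functional perturbed by $\omega$ as in \cite[Section~29.1]{KM}, restricted to real configurations.

A real gauge transformation $u$ changes $\mathcal L_0$ by a fixed multiple of $\langle[u]\cup c_1(\s),[Y]\rangle$.
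It changes $\mathcal L_\omega$ by $\lambda(\omega)$ times as much, where $\lambda$ is an affine function of $[\omega]$.
We call $\omega$ \emph{positively monotone} if $\lambda(\omega)>0$.
In that case there are no reducible critical points.
The real spectral flow around the loop defined by $u$ is half the ordinary one, namely $\pm\frac12\langle[u]\cup c_1(\s),[Y]\rangle$.
So only finitely many homotopy classes of paths between two critical points have a given index.
After a regular tame perturbation we therefore obtain a finitely generated Floer complex.
Its homology $\HMR(Y,\iota;\s,\omega)$ is independent of the metric and the tame perturbation, by the usual continuation maps.

The next proposition is the real case of a theorem of Kronheimer and Mrowka \cite[Section~31.1]{KM}.

\begin{prop}\label{prop:monotone}
If $\omega$ is positively monotone, then $\HMR(Y,\iota;\s,\omega)\cong\HMRhat(Y,\iota;\s)$.
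\end{prop}
\begin{proof}
The positively monotone forms make up a convex set containing $0$.
So it suffices to show that the group is locally constant in $\omega$.

Fix $\omega$ and a regular tame perturbation, which we absorb into $\mathcal L_\omega$.
Let $\omega'$, with its own regular perturbation, be $\delta$-close to these data.
The multivalued function $f=\mathcal L_{\omega'}-\mathcal L_\omega$ is the sum of a linear function with gradient of size $O(\delta)$ and a small tame term.
We consider the gradient equations of
\[
\mathcal L_\omega+\beta(s)f,
\]
where $\beta\colon\R\to[0,1]$ is constant near each end, has uniformly bounded derivatives, and has total variation at most $2$.
These equations define the two continuation maps, and the homotopies from their composites to the identity.
All that the standard argument requires is an energy bound in each homotopy class $z$.
The tame term is handled as for exact perturbations, so we take $f$ to be linear.

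Let $\xi$ be a solution in the class $z$, and let $\mathcal E=\int\|\dot\xi\|^2\,ds$.
Let $\Delta_z$ be the drop of $\mathcal L_\omega$ along $z$.
Integration by parts gives
\[
\mathcal E\le\Delta_z+3\osc(f\circ\xi).
\]
Choose small, disjoint, contractible neighbourhoods of the critical points of $\mathcal L_\omega$.
By compactness there is $\eta>0$ such that, for small $\delta$, a solution on a unit interval with energy less than $\eta$ stays in one of them.
Cut $\R$ into unit intervals.
At most $\mathcal E/\eta$ of them carry energy $\mathcal E_k\ge\eta$, and on each of those $f\circ\xi$ varies by at most $C\delta\,\mathcal E_k^{1/2}$.
The other intervals form at most $1+\mathcal E/\eta$ runs, and on each run $f\circ\xi$ varies by at most $C\delta$.
Therefore
\[
\osc(f\circ\xi)\le C'\delta(1+\mathcal E),
\]
with $C'$ independent of $\delta$, $\beta$ and $z$.
If $6C'\delta\le1$, we get $\mathcal E\le2\Delta_z+1$.
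\end{proof}

\section{The Topology of Real Mapping Tori}\label{sec:top}
\subsection{Minimal position}
Let $(Y,\iota)$ be as in \eqref{eq:torus}, with $g\ge2$.
Conjugating $\rho_0$ and $\rho_1$ separately by diffeomorphisms isotopic to the identity does not change $(Y,\iota)$.
The components of $C_0$ and $C_1$ are essential curves.
The complement of $C_i$ is either connected or consists of two halves exchanged by $\rho_i$.

Closed orbits of $\partial_t$ of period one correspond to fixed points of $\varphi$.
The involution $\iota$ reverses $\partial_t$, and it sends the orbit of $x$ to the orbit of $\rho_0(x)$.
We call an orbit \emph{symmetric} if it is $\iota$-invariant.
Thus the symmetric orbits of period one correspond to the points of $C_0\cap C_1$.

\begin{lem}\label{lem:position}
Suppose no component of $C_0$ is isotopic to a component of $C_1$.
After conjugating $\rho_0$ and $\rho_1$ as above, there is an area form $w$ on $\Sigma$ such that:
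\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $C_0$ and $C_1$ are transverse and bound no bigon, so that $|C_0\cap C_1|=i(C_0,C_1)$;
\item $\rho_i^*w=-w$ for $i=0,1$;
\item each $x\in C_0\cap C_1$ has a Darboux chart in which $\rho_0$ and $\rho_1$ are Euclidean reflections and $\varphi$ is an irrational rotation.
\end{enumerate}
\end{lem}
\begin{proof}
First arrange (i).
Around each $x\in C_0\cap C_1$ choose a chart in which the two curves are lines, meeting at an irrational multiple of $\pi$.
By uniqueness of tubular neighbourhoods, we can conjugate each $\rho_i$, keeping $C_i$ fixed, so that it is the Euclidean reflection on a small round disc $D_x$.
Let $D$ be the union of these discs.

Choose an area form $w$ which is a constant multiple of the Euclidean form on each $D_x$, and which gives equal area to the two halves of $\Sigma\setminus C_i$ whenever $C_i$ separates.
This is clearly possible if at most one $C_i$ separates.
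It is also possible if each half of $\Sigma\setminus C_0$ meets each half of $\Sigma\setminus C_1$, by giving the four intersections equal area.
In the remaining case, $C_0$ and $C_1$ are disjoint, and a half of one complement lies in a half of the other.
Both halves have Euler characteristic $1-g$, so their difference is a union of annuli.
One of these annuli joins $C_0$ to $C_1$, contrary to the hypothesis.

The area form $w_i=\frac12(w-\rho_i^*w)$ is reversed by $\rho_i$.
It equals $w$ on $D$, and it has the same integral as $w$ over each component of $\Sigma\setminus(C_i\cup D)$.
So $w-w_i=d\beta_i$, where $\beta_i$ vanishes on $D$ and pulls back to zero on $C_i$.
Moser's argument gives a diffeomorphism $h_i$, isotopic to the identity, which preserves $C_i$, fixes $D$, and satisfies $h_i^*w=w_i$.
Replace $\rho_i$ by $h_i\rho_ih_i^{-1}$.
\end{proof}

\begin{lem}\label{lem:strip}
Assume \textup{(i)}.
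Suppose that a continuous section of $\R\times Y\to\R\times S^1$ has $\iota$-invariant image, and is asymptotic at its two ends to the orbits of $x,y\in C_0\cap C_1$.
Then $x=y$.
\end{lem}
\begin{proof}
Write the section as $(s,t)\mapsto(s,t,u(s,t))$.
Invariance gives $u(s,0)\in C_0$ and $u(s,\frac12)\in C_1$.
Lift the strip $u|_{\R\times[0,1/2]}$ to the universal cover of $\Sigma$.
Its sides lie on a lift of a component of $C_0$ and on a lift of a component of $C_1$.
As there are no bigons, two such lifts meet at most once \cite[Section~1.2]{FM}.
So the two ends of the lifted strip coincide.
\end{proof}

\subsection{A family of mutant links}\label{subsec:family}
Let $\zeta=e^{\pi i/3}$, and let $T$ be the torus $\mathbb C/\Z[\zeta]$ with a small round disc about $0$ removed.
Attach a collar $S^1\times[0,1]$, with coordinates $(\theta,u)$, by identifying $S^1\times\{1\}$ with $\partial T$ through $\theta=\arg z$.
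Fix a smooth nondecreasing function $\chi(u)$, equal to $0$ near $u=0$ and to $1$ near $u=1$.
For $\epsilon=\pm1$, the \emph{block} $B_\epsilon$ is this surface with the involutions
\begin{align*}
\rho_0(z)&=\bar z, & \rho_0(\theta,u)&=(-\theta,u),\\
\rho_1(z)&=\zeta^{\epsilon}\bar z, & \rho_1(\theta,u)&=\big(\tfrac{\pi}{3}\epsilon\chi(u)-\theta,\,u\big).
\end{align*}
The composite $\rho_1\rho_0$ is the monodromy of a trefoil, whose handedness depends on $\epsilon$.
The half turn $z\mapsto-z$, $\theta\mapsto\theta+\pi$ commutes with both involutions.

Let $Q$ be a sphere with $g$ round holes centred on the equator.
On $Q$, let $\rho_0$ and $\rho_1$ both be the reflection in the equator.
Given a cyclic word $\e=(\epsilon_1,\dots,\epsilon_g)$, glue $B_{\epsilon_i}$ to the $i$-th hole, respecting orientations and placing $\theta=0$ at the eastern point of the hole.
The result is a closed surface $\Sigma$ of genus $g$ with two involutions.
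Let $Y(\e)$ be its real mapping torus, and put
\[
m(\e)=\#\{i\in\Z/g:\epsilon_i=\epsilon_{i+1}\}.
\]

\begin{prop}\label{prop:family}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $H_1(Y(\e))\cong\Z$, and $Y(\e)$ is the double cover of $S^3$ branched along a two-component link $L(\e)$.
\item If $\e'$ is obtained from $\e$ by exchanging two adjacent letters, then $L(\e')$ is a Conway mutant of $L(\e)$.
\item $C_0$ and $C_1$ are non-isotopic circles, and $i(C_0,C_1)=m(\e)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The manifold $Y(\e)$ is the union of $Q\times S^1$ and $g$ trefoil exteriors.
It is the zero surgery on a connected sum of trefoils, so $H_1\cong\Z$.
The quotient of $Q\times S^1$ by $\iota$ is $S^3$ with $g$ balls removed.
On each trefoil exterior, $\iota$ acts as $-1$ on the boundary torus.
It therefore extends to a strong inversion of the trefoil, and the quotient of the exterior is a ball.
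Hence $Y(\e)/\iota\cong S^3$.
The number of components follows from (c).

(b) Take a disc in the sphere which is symmetric about the equator and contains just the two holes in question.
Let $c$ be its boundary.
The disc has a half turn which commutes with the reflection and exchanges the holes.
Extend it by the half turns of the two blocks.
This gives an equivariant diffeomorphism between the parts of $Y(\e)$ and $Y(\e')$ enclosed by the torus $c\times S^1$.
On that torus it is a translation of order two.
So $(Y(\e'),\iota)$ is obtained from $(Y(\e),\iota)$ by cutting along $c\times S^1$ and regluing by this translation.
In the quotient, the torus becomes a sphere meeting the link in four points.
The translation becomes a half turn which fixes none of them.

(c) On the closed torus $\mathbb C/\Z[\zeta]$, the fixed sets of $\rho_0$ and $\rho_1$ are single circles through $0$, in the classes $1$ and $1+\zeta^{\epsilon}$.
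These classes form a basis, and the circles meet only at $0$.
So in the $i$-th copy of $T$ the fixed sets are disjoint arcs $a_i$ and $b_i$.
It follows that $C_0$ and $C_1$ are circles which pass once through each block.
The classes of the arcs $a_i,b_i$, extended across the collars, form a basis of $H_1(\Sigma,Q)$.
In particular $C_0$ and $C_1$ are not isotopic.

The two circles coincide along the $g$ equatorial arcs of $Q$, extended a little into the collars, and are otherwise disjoint.
As one enters $B_\epsilon$ along such an arc, $C_1$ leaves $C_0$ in the direction of $\epsilon\,\partial_\theta$.
This is to the left for one value of $\epsilon$ and to the right for the other.
The two ends of an equatorial arc enter their blocks in opposite directions.
So $C_1$ crosses $C_0$ along the arc if the two signs agree, and stays on one side of $C_0$ if they differ.
After a small isotopy, the curves meet transversely in $m(\e)$ points, which lie on distinct equatorial arcs.

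A path in $C_0$ between two distinct intersection points represents a nonzero combination of the $a_i$ in $H_1(\Sigma,Q)$.
A path in $C_1$ between them represents a combination of the $b_i$.
The two paths cannot be homotopic, so there is no bigon.
\end{proof}

The translation in (b) is isotopic to the identity.
Thus mutation also gives an orientation-preserving, non-equivariant diffeomorphism $Y(\e)\to Y(\e')$ preserving the class of the fibre.
On each trefoil exterior it is equivariant.

\section{Proof of the Intersection Formula}\label{sec:formula}
\subsection{The results of Lee and Taubes}
In this subsection there is no involution.
Let $Y\to S^1$ be a fibration with fibre $\Sigma$ of genus $g\ge3$, and assume $b_1(Y)=1$.
Let $w$ be a closed $2$-form which is positive on the fibres.
Let $v$ be the vector field in $\ker w$ with $dt(v)=1$.
Let $J$ be a complex structure on the vertical tangent bundle, compatible with $w$.
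These data give a metric $dt^2+w(\cdot,J\cdot)$ on $Y$, and an almost complex structure on $\R\times Y$ with $J\partial_s=v$.

Clifford multiplication by $dt$ splits each spinor bundle as $E\oplus EK^{-1}$, where $K^{-1}$ is the vertical tangent bundle.
Write $\alpha$ for the $E$-component of a spinor.
The \emph{degree} of the \spinc{} structure is $d=\langle c_1(E),[\Sigma]\rangle$, so that
\[
\langle c_1(\s),[\Sigma]\rangle=2(d+1-g).
\]
Lee and Taubes study the Seiberg-Witten equations perturbed by
\[
\omega_r=2rw+\wp,\qquad r\gg0,
\]
where $\wp$ is a closed $2$-form independent of $r$.
For $d<g-1$ this perturbation is positively monotone.

They assume that $(w,J)$ has a \emph{normal form} near each closed orbit of period at most $d$.
The mapping torus of an irrational rotation of a Euclidean disc is in normal form.
Any nondegenerate orbit can be put in normal form by modifying $J$, and adding a term $d(H\,dt)$ to $w$, in an arbitrarily thin tube around it.
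This creates no new orbits of period at most $d$ \cite[Section~2]{LT}.

\begin{thm}[Lee-Taubes]\label{thm:LT}
Suppose the closed orbits of period one are nondegenerate and in normal form.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For all large $r$, the solutions on $Y$ of degree $d\le1$ are irreducible and nondegenerate.
Up to isomorphism, there are none with $d<0$ and exactly one with $d=0$.
Those with $d=1$ are in bijection with the orbits of period one.
For the solution $\mathfrak a_x(r)$ corresponding to an orbit $x$, the set $\alpha^{-1}(0)$ lies in a thin tube around $x$.
\item A trajectory from $\mathfrak a_x(r)$ to $\mathfrak a_y(r)$ whose index is bounded independently of $r$ has drop in $\mathcal L_{\omega_r}$ at most $Ar$, for a constant $A$.
\item Suppose given $r_n\to\infty$, and trajectories from $\mathfrak a_x(r_n)$ to $\mathfrak a_y(r_n)$ with drop at most $Ar_n$.
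After passing to a subsequence, there are orbits $x=x_0,x_1,\dots,x_l=y$ and $J$-holomorphic subvarieties $Z_1,\dots,Z_l$ of $\R\times Y$, with $Z_i$ asymptotic to $x_{i-1}$ and $x_i$.
Each $Z_i$ is the limit of $\R$-translates of the sets $\alpha_n^{-1}(0)$, in the Hausdorff sense on compact subsets.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem~3.1]{LT} in degrees at most one.
Parts (b) and (c) are the compactness step in the proof of \cite[Theorem~3.2]{LT}, which follows \cite{Taubes}.
In \cite{LT} the structure $J$ is also taken to be generic.
This serves to identify moduli spaces of trajectories with moduli spaces of curves, and it plays no part in the statements above.

\subsection{Real monopoles}
Now let $(Y,\iota)$ be as in Theorem~\ref{thm:formula}, and apply Lemma~\ref{lem:position}.
The area form defines a closed $2$-form $w$ on $Y$ with $\iota^*w=-w$ and $v=\partial_t$.
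By (iii), the symmetric orbits of period one are nondegenerate, and they are in normal form for the Euclidean $J$.

The other orbits of period one form a compact set, disjoint from the symmetric orbits and from the fixed set of $\iota$.
Each of them is disjoint from its image under $\iota$.
We make them nondegenerate by adding $d(H\,dt)$ to $w$, where $H$ is a small generic $\iota$-invariant function supported near this set.
This creates no symmetric orbits, because $C_0$ and $C_1$ are transverse.
The non-symmetric orbits now come in finitely many pairs.
Put one orbit of each pair in normal form, and use $\iota$ to copy the modification to the other.
Finally, extend $J$ over $Y$ by choosing an $\iota$-invariant conformal structure on the vertical tangent bundle.

The metric is now $\iota$-invariant.
Since $\iota^*=-1$ on $H^2(Y;\R)$, we may take $\wp$ to be anti-invariant, and then $\iota^*\omega_r=-\omega_r$.

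\begin{lem}\label{lem:generators}
For large $r$, the real critical points of $\mathcal L_{\omega_r}$ in degrees $d\le1$ are nondegenerate.
There are none with $d<0$ and exactly one with $d=0$.
Those with $d=1$ are the $\mathfrak a_x(r)$ for $x\in C_0\cap C_1$.
\end{lem}
\begin{proof}
Pulling back by $\iota$ and conjugating defines an involution on the isomorphism classes of pairs consisting of a \spinc{} structure and a solution.
We claim that its fixed points are exactly the real critical points.

If a class is fixed, some anti-linear lift $\tau$ of $\iota$, compatible with Clifford multiplication, preserves the solution.
An irreducible solution has no nontrivial automorphism.
So $\tau$ is unique and $\tau^2=1$.
For the same reason, any isomorphism between two real solutions intertwines their real structures.
This proves the claim.

A lift $\tau$ is anti-linear and $\iota^*dt=-dt$.
So $\tau$ preserves each of the $(\pm i)$-eigenbundles of Clifford multiplication by $dt$.
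Thus the involution moves $\alpha^{-1}(0)$ by $\iota$, and it sends $\mathfrak a_x(r)$ to $\mathfrak a_{\iota(x)}(r)$.
The count now follows from Theorem~\ref{thm:LT}(a).
The real Hessian is a direct summand of the ordinary Hessian, so it is invertible.
\end{proof}

\subsection{Real trajectories}
\begin{lem}\label{lem:empty}
Given $A$, the following holds for all large $r$.
If $x\ne y$ are points of $C_0\cap C_1$, there is no real trajectory from $\mathfrak a_x(r)$ to $\mathfrak a_y(r)$ with drop at most $Ar$.
\end{lem}
\begin{proof}
Otherwise, for some $x\neq y$, there are such trajectories along a sequence $r_n\to\infty$.
Apply Theorem~\ref{thm:LT}(c).
The sets $\alpha_n^{-1}(0)$ and their translates are $\iota$-invariant.
Hence so is each $Z_i$, and each orbit $x_i$ is symmetric.

The projection $\R\times Y\to\R\times S^1$ is holomorphic, and $Z_i$ has intersection number one with its fibres.
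So $Z_i$ is the union of one section and possibly some fibres.
The section is $\iota$-invariant, and Lemma~\ref{lem:strip} gives $x_{i-1}=x_i$.
This holds for every $i$, so $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By (P1) we may assume $j<0$, so that $j=d+1-g$ with $d\le1$.
Since $d<g-1$, Proposition~\ref{prop:monotone} lets us compute with $\omega_r$.
The cases $d\le0$ follow from Lemma~\ref{lem:generators}.
For $d=1$, the complex has $i(C_0,C_1)$ generators, and we must show that its differential vanishes.

The solutions $\mathfrak a_x(r)$ are nondegenerate for all large $r$, and they are told apart by their zero sets.
So they depend continuously on $r$.
This identifies the homotopy classes of paths between them for different $r$, preserving both the real index and the ordinary index.
Only finitely many real classes have real index one.
Their ordinary indices are therefore bounded.
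By Theorem~\ref{thm:LT}(b), there is $A$ such that trajectories in these classes have drop at most $Ar$.
The drop depends only on the class, so the bound applies to broken trajectories as well.
Fix $r$ so large that Lemma~\ref{lem:empty} holds for this $A$.

Let $x\neq y$.
A broken real trajectory of total index one from $\mathfrak a_x(r)$ to $\mathfrak a_y(r)$ would have a component joining two distinct critical points, with drop at most $Ar$.
So there are no such broken trajectories.
By compactness, the corresponding moduli spaces remain empty after a small regular tame perturbation.
Hence $\partial\mathfrak a_x=c_x\mathfrak a_x$ for some $c_x\in\F$, and $\partial^2=0$ forces $c_x=0$.
\end{proof}

\section{Proof of the Mutation Theorem}\label{sec:mutation}
Fix $N\ge2$ and put $g=2N$.
We consider the cyclic words $\e$ with $N$ letters of each sign.
Any two are related by exchanges of adjacent letters, and $m(\e)$ takes each of the values $0,2,\dots,2N-2$.
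Let $\s_j$ be the \spinc{} structure on $Y(\e)$ with $\langle c_1,[\Sigma]\rangle=2j$.
Theorem~\ref{thm:formula} and Proposition~\ref{prop:family} give
\begin{equation}\label{eq:links}
\dim\HMRhat(L(\e);\s_{g-2})=m(\e),\qquad \HMRhat(L(\e);\s_j)=0\quad\text{for }|j|\ge g.
\end{equation}
This already distinguishes $N$ mutant links.
We now join the two components by a twisted band, chosen so that $\s_{g-2}$ stays separate from the other \spinc{} structures with nonzero homology.

\subsection{The knots}
Fix a prime $k>2g$.
In one of the trefoil exteriors, take an invariant boundary-parallel torus, on which $\iota$ acts as $-1$.
Let $\kappa$ be a straight simple closed curve on this torus which passes through a fixed point and satisfies $\kappa\cdot\Sigma=k$.
Then $\iota$ restricts to a reflection of $\kappa$.
Fix a framing.
We make these choices for one word, and carry them to each other word along a fixed sequence of mutations.

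We drop $\e$ from the notation when it is not needed.
Let $M$ be the exterior of $\kappa$ in $Y$, and let $Y_n$ be the result of $n$-surgery on $\kappa$.
The meridian $\mu$ has order $k$ in $H_1(M)\cong\Z\oplus\Z/k$.
For a suitable generator $\nu$ of the first summand, the surgery slope is $k\nu+(n+n_0)\mu$, where $n_0$ is a constant.
Hence
\begin{equation}\label{eq:homology}
|H_1(Y_n)|=k^2,\qquad\text{and $H_1(Y_n)$ is cyclic if } n\not\equiv-n_0 \pmod k.
\end{equation}

The involution extends over the surgery.
It makes $Y_n$ the double cover of $S^3$ branched along a link $K_n=K_n(\e)$, which is a knot because its determinant is odd.
The curve $\kappa$ is disjoint from the tori used in Proposition~\ref{prop:family}(b).
So, for fixed $n$, the knots $K_n(\e)$ are related by Conway mutations.

The links $L,K_n,K_{n+1}$ form an unoriented skein triple.
The saddle from $L$ to $K_n$ is covered by the trace $V_n$ of the surgery.
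The saddle from $K_n$ to $K_{n+1}$ is covered by the cobordism $W_n$ obtained by attaching a $(-1)$-framed handle along $\mu$.
The fibre, punctured along $\kappa$ and capped by $k$ copies of the core of this handle, has square $-k^2$.
So $W_n$ is negative definite.
As oriented manifolds, $Y_n$ and $W_n$ do not depend on $\e$.

All three cobordisms of the triple contain $[0,1]\times M$.
So the exact triangle splits according to the restriction of \spinc{} structures to $M$.
Put $\mathfrak u=\s_{g-2}|_M$.
The map $H^2(Y)\to H^2(M)$ is the surjection $\Z\to\Z/k$, so $\s_j$ restricts to $\mathfrak u$ exactly when $j\equiv g-2\pmod k$.
By \eqref{eq:links} and the choice of $k$, only $j=g-2$ contributes.
Define
\[
P=\HMRhat(L;\s_{g-2}),\qquad H_n=\bigoplus_{\s|_M=\mathfrak u}\HMRhat_\bullet(K_n;\s).
\]
The second sum has $k$ terms.
By (P4) we have an exact sequence
\begin{equation}\label{eq:triangle}
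\cdots\longrightarrow P\xrightarrow{\ f_n\ }H_n\xrightarrow{\ F_n\ }H_{n+1}\longrightarrow P\xrightarrow{\ f_n\ }\cdots.
\end{equation}

\subsection{The exact triangle for large $n$}
\begin{lem}\label{lem:vanish}
The map $f_n$ is zero for all large $n$.
\end{lem}
\begin{proof}
Suppose $n>0$ and $f_n\neq0$.
Then $\HMRhat(V_n,\ft)(p)\ne0$ for some $p\in P$ and some $\ft$ extending $\s_{g-2}$.
Let $X$ be the composite of $W_0,\dots,W_{n-1}$.
By (P4) and induction, there is an equivariant diffeomorphism
\[
V_0\cup X\cong V_n\,\#\,n\CPbar.
\]
Let $E_1,\dots,E_n$ be the exceptional classes.
For $\delta\in\{\pm1\}^n$, let $\ft_\delta$ be the extension of $\ft$ with $\langle c_1(\ft_\delta),E_i\rangle=\delta_i$.
Lemma~\ref{lem:blowup} and (P3) give
\begin{equation}\label{eq:factor}
\HMRhat(X,\ft_\delta)\big(\HMRhat(V_0,\ft_\delta)(p)\big)=\HMRhat(V_n,\ft)(p)\neq0 .
\end{equation}
The module $P$ is finite-dimensional.
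So $\HMRhat(V_0,\ft_\delta)(p)$ lies in the torsion submodule of $\HMRhat_\bullet(K_0)$.
The gradings of that submodule lie in an interval of some finite length $R$, which does not depend on $n$.
The right side of \eqref{eq:factor} is independent of $\delta$.
Looking at one of its nonzero homogeneous components, we see that the degrees of the maps $\HMRhat(X,\ft_\delta)$ differ from one another by at most $R$.

We now compute these degrees.
The handles of $X$ are attached along $n$ meridians of $\kappa$.
Capping their cores by meridian discs gives classes $E_i'$ with $E_i'\cdot E_i'=-1$ and $E_i'\cdot E_j'=0$ for $i\neq j$.
Since $\kappa$ has infinite order in $H_1(Y)$, these classes and $[\Sigma]$ form a basis of $H_2(V_0\cup X)$.
The class $[\Sigma]$ pairs trivially with everything.
So, after reordering and changing signs, $E_i-E_i'$ is an integer multiple of $[\Sigma]$.

The punctured fibre, capped by $k$ copies of the $i$-th core, is a cycle in $X$.
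It represents $kE_i'\pm[\Sigma]$ up to sign.
Therefore $H_2(X;\Q)$ has an orthogonal basis of classes of square $-1$, of the form
\[
E_i+q_i[\Sigma],\qquad q_i\in\pm\tfrac1k+\Z .
\]
In particular $X$ is negative definite, and by (P3),
\[
\deg(\ft_\delta|_X)=\frac n8-\frac18\sum_{i=1}^n\big(\delta_i+2(g-2)q_i\big)^2 .
\]
The largest and smallest values of this expression differ by $(g-2)\sum_i|q_i|$, which is at least $n(g-2)/k$.
Hence $n\le Rk/(g-2)$.
\end{proof}

Let $d(\s)\in\Q$ be the top degree of $\HMRhat_\bullet(K_n;\s)$ modulo torsion, and set
\[
\ell_n(\e)=\dim\Tors H_n+\sum_{\s|_M=\mathfrak u}d(\s).
\]

\begin{lem}\label{lem:growth}
For all large $n$, we have $\ell_{n+1}(\e)-\ell_n(\e)=m(\e)-c_n$, where $c_n$ does not depend on $\e$.
\end{lem}
\begin{proof}
By \eqref{eq:triangle} and Lemma~\ref{lem:vanish}, the map $F_n$ is injective, with cokernel of dimension $m(\e)$.
Let $\bar F_n$ be the induced map on the quotients by torsion.
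By (P2) and (P3), it is a map between free $\F[[\upsilon]]$-modules of rank $k$.
Its cokernel is finite-dimensional, so it is injective.
The snake lemma gives
\[
m(\e)=\dim\Tors H_{n+1}-\dim\Tors H_n+\dim\coker\bar F_n .
\]
In the bases given by the tops of the towers, the entry of $\bar F_n$ from $\s$ to $\s'$ is
\[
\upsilon^{d(\s')-d(\s)}\,\Theta_{\s'\s},\qquad \Theta_{\s'\s}=\sum_{\ft}\upsilon^{-\deg\ft}.
\]
Here $\ft$ runs over the \spinc{} structures on $W_n$ which restrict to $\s$ and $\s'$, and we allow rational powers of $\upsilon$.
The matrix $\Theta$ depends only on the oriented manifold $W_n$ and on $\mathfrak u$.
Let $c_n$ be the lowest exponent in $\det\Theta$.
The dimension of $\coker\bar F_n$ is the lowest exponent in $\det\bar F_n$, which is
\[
\sum_{\s'}d(\s')-\sum_{\s}d(\s)+c_n. \qedhere
\]
\end{proof}

\subsection{Absolute gradings}
It remains to recover $\ell_n(\e)$ from the graded vector space alone.

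\begin{proof}[Proof of Theorem~\ref{thm:mutation}]
Choose $N$ words with distinct values of $m$.
By Lemma~\ref{lem:growth}, for any two of them and all large $n$,
\[
\ell_n(\e)-\ell_n(\e')=\big(m(\e)-m(\e')\big)\,n+\text{constant}.
\]
Fix $n\not\equiv-n_0\pmod k$ so large that the $N$ numbers $\ell_n(\e)$ are distinct.

By \eqref{eq:homology}, $H^2(Y_n)\cong\Z/k^2$.
Let $\s^0$ be the spin structure on $Y_n$.
The function $x\mapsto\gamma(\s^0+x)-\gamma(\s^0)$ is even and quadratic, and its polarization is the linking form up to sign.
As $k$ is odd,
\[
\gamma(\s^0+x)=\gamma(\s^0)+\frac{ax^2}{k^2}\pmod\Z
\]
for some $a$ prime to $k$.
Since $k$ is prime, the class of $\gamma(\s^0+x)$ modulo $\frac1k\Z$ determines $\pm x$ modulo $k$, and conversely.
The restriction $H^2(Y_n)\to H^2(M)\cong\Z/k$ is onto.
So this class records exactly the restriction of $\s^0+x$ to $M$, up to conjugation.

Consequently there is a coset $\Gamma$ of $\frac1k\Z$ in $\Q$, independent of $\e$, with the following property.
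The part of $\HMRhat(K_n(\e))$ with gradings in $\Gamma$ is the direct sum of $H_n$ and its conjugate.
For a large integer $b$, the dimension of this part in degrees at least $-b$ is
\[
2\dim\Tors H_n+2\sum_{\s|_M=\mathfrak u}\big(\lfloor d(\s)\rfloor+b+1\big).
\]
By (P2), the fractional parts of the $d(\s)$ do not depend on $\e$.
So this dimension is $2\ell_n(\e)$ plus a number independent of $\e$.
The $N$ graded vector spaces are therefore pairwise non-isomorphic.

For $N=2$, the words $(+,+,-,-)$ and $(+,-,+,-)$ differ by one exchange, so the two knots differ by one mutation.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Four trefoils}
Let $Y$ be the zero surgery on the connected sum of two right-handed and two left-handed trefoils.
It is the double branched cover of the mutant links $L(+,+,-,-)$ and $L(+,-,+,-)$.
By \eqref{eq:links},
\[
\HMRhat\big(L(+,+,-,-);\s_2\big)\cong\F^{\,2},\qquad \HMRhat\big(L(+,-,+,-);\s_2\big)=0 .
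\]

\subsection{Comparison with the ordinary theory}
For a general word of length $g\ge3$, let $\partial_-Q$ be the union of the boundary circles of $Q$ which carry negative blocks.
By \cite{LT} and \cite{Gautschi}, the ordinary monopole Floer homology of $(Y(\e),\s_{g-2})$ has the dimension of $H_*(Q,\partial_-Q)$.
This is $g-2$ when both signs occur, whatever their order.

Let $Q^\rho\subset Q$ be the union of the equatorial arcs.
An arc contributes to $H_*(Q^\rho,Q^\rho\cap\partial_-Q)$ exactly when the signs at its ends agree.
So \eqref{eq:links} says that the real group has the dimension of the homology of the fixed pair.
Mutation preserves the pair $(Q,\partial_-Q)$ and changes the reflection.
For the word with $N$ positive letters followed by $N$ negative ones, the real and ordinary groups both have dimension $2N-2$.
For the alternating word, the ordinary group is the same and the real group vanishes.

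\subsection{Pseudo-Anosov monodromy}
Let $g\ge3$, and suppose $\varphi=\rho_1\rho_0$ is pseudo-Anosov with dilatation $\lambda$.
Suppose also that no eigenvalue of $\varphi$ on $H_1(\Sigma)$ is a root of unity.
The cyclic cover $Y^{(n)}$ of odd degree $n=2l+1$ is then hyperbolic, with $b_1=1$.
It is the real mapping torus of $(\rho_0,\varphi^l\rho_1\varphi^{-l})$.
For large $l$, Theorem~\ref{thm:formula} applies and gives
\[
\dim\HMR(Y^{(n)},\iota\,|\,g-2)=i(C_0,\varphi^l(C_1)).
\]
The right side has exponential growth rate $\lambda$ in $l$ \cite[Chapter~14]{FM}.
Therefore
\[
\lim_{n\to\infty,\ n\text{ odd}}\big(\dim\HMR(Y^{(n)},\iota\,|\,g-2)\big)^{1/n}=\sqrt\lambda ,
\]
and the real Floer groups of the cyclic covers determine the dilatation.

\end{document}
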